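\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[Decay estimates for critical $p$--Laplace equations]{A short proof of the sharp decay estimates for critical $p$--Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V\'etois' pointwise estimates for finite energy solutions of $-\Delta_pu=f(x,u)$ in $\R^n$, where $1<p<n$ and $f$ has critical Sobolev growth. The energy outside a ball satisfies a Bernoulli differential inequality, which yields the optimal decay rate in one step. The lower bound for nonnegative solutions follows from a single explicit barrier. No weak Lebesgue estimate, blow-up argument, Harnack inequality or strong maximum principle is used.
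\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $1<p<n$ and $p^*:=np/(n-p)$. This note deals with the behavior at infinity of the weak solutions of
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta_pu=f(x,u)\quad\text{in }\R^n,\\
&u\in D^{1,p}(\R^n).
\end{aligned}\right.
\end{equation}
Here $\Delta_pu:=\divergence(|\nabla u|^{p-2}\nabla u)$, the space $D^{1,p}(\R^n)$ is obtained by completing $C^\infty_c(\R^n)$ in the norm $\|\nabla u\|_{L^p(\R^n)}$, and $f$ is a Carath\'eodory function. Our standing assumption is that, for some $\Lambda>0$,
\begin{equation}\label{Eq2}
|f(x,s)|\le\Lambda|s|^{p^*-1}\quad\text{for a.e. }x\in\R^n\text{ and every }s\in\R.
\end{equation}

We give a new proof of the following theorem of V\'etois~\cite[Theorem~1.1]{Vet}.

\begin{theorem}\label{Th}
Under assumption \eqref{Eq2}, every solution $u$ of \eqref{Eq1} is of class $C^1$ and satisfies
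\begin{equation}\label{ThEq1}
|u(x)|\le C_0\big(1+|x|^{\frac{n-p}{p-1}}\big)^{-1}\quad\text{and}\quad|\nabla u(x)|\le C_0\big(1+|x|^{\frac{n-1}{p-1}}\big)^{-1}
\end{equation}
in $\R^n$, with $C_0=C_0(n,p,\Lambda,u)$. When $u\ge0$ and $u\not\equiv0$, it also satisfies
\begin{equation}\label{ThEq2}
u(x)\ge C_1\big(1+|x|^{\frac{n-p}{p-1}}\big)^{-1}
\end{equation}
in $\R^n$, with $C_1=C_1(n,p,\Lambda,u)>0$.
\end{theorem}

In~\cite{Vet}, the bound \eqref{ThEq2} is stated for $u\ge0$ with $\int_{\R^n}f(x,u)\,dx>0$. This condition implies $u\not\equiv0$, which is all we need. Remarks~\ref{Rem1} and~\ref{Rem2} describe how $u$ enters the constants.

\smallskip
For $p=2$, upper bounds of this kind go back to Jannelli--Solimini~\cite{JanSol}. For the pure power nonlinearity and general $p$, Cao--Peng--Yan~\cite{CaoPenYan} obtained the bound on $u$ with an arbitrarily small loss in the exponent. The sharp estimates are the starting point for the classification of the positive solutions in $D^{1,p}(\R^n)$ of $-\Delta_pu=u^{p^*-1}$ in V\'etois~\cite{Vet} and Sciunzi~\cite{Sci}.

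\smallskip
We know of two earlier proofs of \eqref{ThEq1}, and both first establish a decay which is not sharp and then improve it. V\'etois~\cite{Vet} obtains $|u|\le C|x|^{-(n-p)/p}$ by a doubling lemma and a blow-up argument. He combines this with a global bound in a weak Lebesgue space and with Harnack-type inequalities, which he also uses for \eqref{ThEq2}. This method has been adapted to other settings, for instance by Shakerian--V\'etois~\cite{ShaVet} and Antonini--Ciraolo--Gatti~\cite{AntCirGat}. Xiang~\cite{Xia1,Xia2}, who also allows a Hardy potential, obtains $|u|\le C|x|^{-(n-p)/p-\tau}$ for some $\tau>0$ by hole filling and Moser iteration. He then reaches the sharp exponent by constructing supersolutions and proving a comparison principle for equations with a potential on exterior domains. His lower bound is for nonnegative right-hand sides.

\smallskip
Our observation is that the sharp exponent can be read directly from the energy identity. Throughout the paper, we write $B_R:=B(0,R)$ and
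$$m:=\frac{n-p}{p-1}\,,\qquad\gamma:=\frac{p}{n-p}\,,\qquad E(R):=\int_{|x|>R}|\nabla u|^p\,dx\,.$$
We multiply the equation by $u$, integrate over $\{|x|>R\}$, and estimate the boundary term by H\"older's inequality along rays. This gives
\begin{equation}\label{Eq3}
R\,E'(R)+m\,E(R)\le mA\,E(R)^{1+\gamma}
\end{equation}
with $A=A(n,p,\Lambda)$, and hence $E(R)\le CR^{-m}$. The usual local estimate on the ball $B(x,|x|/2)$ turns this into \eqref{ThEq1}. No exponent is lost, because the inequalities used on the boundary term are all equalities for the fundamental solution $|x|^{-m}$.

\smallskip
The individual tools are classical. Differential inequalities for a localized energy appear in Morrey's Dirichlet growth argument~\cite{Mor} and in Toupin's work on Saint-Venant's principle~\cite{Tou}. The trace inequality \eqref{Lem2Eq1} below is the known value of the first exterior $p$--Steklov eigenvalue of a ball (see Niu--Wang~\cite{NiuWan} for this eigenvalue problem). The local estimate is proved by De Giorgi's iteration~\cite{DeG}. The lower bound is a barrier argument in the spirit of Hopf's lemma (see V\'azquez~\cite{Vaz}), and perturbed fundamental solutions are also used as barriers in~\cite{Xia1}. We have not found \eqref{Eq3} in the literature on \eqref{Eq1}.

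\smallskip
Apart from basic facts on Sobolev spaces, the only result used without proof is the interior $C^1$ estimate for bounded solutions with bounded right-hand side, on which~\cite{Vet} also relies. We state it in Section~\ref{Sec2}, where we prove the local estimate. Section~\ref{Sec3} contains the decay of the energy, and Section~\ref{Sec4} completes the proof of Theorem~\ref{Th}.

\section{Local boundedness results}\label{Sec2}

We use the Sobolev inequality in the form
\begin{equation}\label{Eq4}
\int_{\R^n}|\varphi|^{p^*}dx\le K\Big(\int_{\R^n}|\nabla\varphi|^p\,dx\Big)^{1+\gamma}\quad\text{for }\varphi\in D^{1,p}(\R^n),
\end{equation}
where $K=K(n,p)$. By \eqref{Eq2}, \eqref{Eq4} and density, every function in $D^{1,p}(\R^n)$ is an admissible test function in \eqref{Eq1}.

If $u$ solves \eqref{Eq1}, $x_0\in\R^n$, $\rho>0$ and $t\ge1$, then the function
\begin{equation}\label{Eq5}
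v(y):=t\,\rho^{\frac{n-p}{p}}\,u(x_0+\rho y)
\end{equation}
satisfies $|\Delta_pv|\le\Lambda t^{p-p^*}|v|^{p^*-1}$. It therefore solves a problem of the form \eqref{Eq1}--\eqref{Eq2} with the same $\Lambda$. Moreover, $\|v\|_{L^{p^*}(B_1)}=t\|u\|_{L^{p^*}(B(x_0,\rho))}$.

The regularity result that we quote is the following.

\begin{theorem}[DiBenedetto~\cite{DiB}, Tolksdorf~\cite{Tol}]\label{ThReg}
Let $v\in W^{1,p}(B_{1/2})$ be a weak solution of $-\Delta_pv=g$ in $B_{1/2}$, with $|v|\le1$ and $|g|\le\Lambda$ a.e. Then $v\in C^1(B_{1/2})$ and $|\nabla v(0)|\le C(n,p,\Lambda)$.
\end{theorem}

The next lemma is a standard $\varepsilon$--regularity statement, which we prove for completeness.

\begin{lemma}\label{Lem1}
Every solution $u$ of \eqref{Eq1} belongs to $C^1(\R^n)$. There exist $\varepsilon_0,C>0$, depending only on $n$, $p$ and $\Lambda$, such that
\begin{equation}\label{Lem1Eq1}
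|u(x_0)|+\rho\,|\nabla u(x_0)|\le C\rho^{-\frac{n-p}{p}}\|u\|_{L^{p^*}(B(x_0,\rho))}
\end{equation}
whenever $\|u\|_{L^{p^*}(B(x_0,\rho))}\le\varepsilon_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
We first show that, for a suitable $\varepsilon_0$, every solution $v$ of a problem \eqref{Eq1}--\eqref{Eq2} with $\|v\|_{L^{p^*}(B_1)}\le\varepsilon_0$ satisfies $|v|\le1$ a.e. in $B_{1/2}$. For $j\ge0$, set
$$r_j:=\frac{1+2^{-j}}{2}\,,\qquad v_j:=(v-1+2^{-j})_+\,,\qquad Y_j:=\int_{B_{r_j}}v_j^{p^*}dx\,.$$
On the set $\{v_{j+1}>0\}$, we have $2^{j+1}v_j\ge1$ and $v_{j+1}\le v\le v_j+1\le2^{j+2}v_j$. Consequently,
\begin{equation}\label{Lem1Eq2}
v_{j+1}^p+|v|^{p^*-1}v_{j+1}\le2\,(2^{j+2}v_j)^{p^*}\quad\text{a.e. in }\R^n.
\end{equation}
Take $\eta\in C_c^\infty(B_{r_j})$ with $0\le\eta\le1$, $\eta=1$ on $B_{r_{j+1}}$ and $|\nabla\eta|\le2^{j+3}$. Testing the equation with $\eta^pv_{j+1}$, and using Young's inequality and then \eqref{Lem1Eq2}, we find
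\begin{align*}
\int_{\R^n}|\nabla(\eta v_{j+1})|^p\,dx&\le C\int_{B_{r_j}}\big(|\nabla\eta|^pv_{j+1}^p+|v|^{p^*-1}v_{j+1}\big)\,dx\\
&\le C\,2^{(p+p^*)j}\,Y_j\,.
\end{align*}
By \eqref{Eq4}, it follows that $Y_{j+1}\le b^{j+1}Y_j^{1+\gamma}$ for some $b=b(n,p,\Lambda)>1$. Define $\varepsilon_0$ by $\varepsilon_0^{\gamma p^*}=b^{-1-1/\gamma}$. Then $Y_0^\gamma\le b^{-1-1/\gamma}$, and induction gives $Y_j\le b^{-j/\gamma}Y_0$. Thus $Y_j\to0$, so that $v\le1$ a.e. in $B_{1/2}$. The same argument applies to $-v$.

Now let $\tau:=\|u\|_{L^{p^*}(B(x_0,\rho))}\le\varepsilon_0$. We may assume that $\tau>0$. Define $v$ by \eqref{Eq5} with $t=\varepsilon_0/\tau$. By the first step, $|v|\le1$, and hence $|\Delta_pv|\le\Lambda$, in $B_{1/2}$. Theorem~\ref{ThReg} shows that $v\in C^1(B_{1/2})$ and $|v(0)|+|\nabla v(0)|\le C$, which is \eqref{Lem1Eq1}. Finally, for any $x_0$, the condition $\tau\le\varepsilon_0$ holds when $\rho$ is small, and so $u\in C^1(\R^n)$.
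\end{proof}

\section{A sharp decay estimate for the energy}\label{Sec3}

We need two inequalities outside a ball. The exact constant in the first one is what produces the exponent $m$.

\begin{lemma}\label{Lem2}
For every $u\in D^{1,p}(\R^n)$ and $R>0$, we have
\begin{equation}\label{Lem2Eq1}
\int_{\partial B_R}|u|^p\,d\sigma\le\Big(\frac Rm\Big)^{p-1}E(R)
\end{equation}
and, with $K_1:=2^{1+\gamma}K$,
\begin{equation}\label{Lem2Eq2}
\int_{|x|>R}|u|^{p^*}dx\le K_1E(R)^{1+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
By density, we may assume that $u\in C_c^\infty(\R^n)$. Since $(n-1)/(p-1)=m+1$, H\"older's inequality gives, for every unit vector $\theta$,
\begin{align*}
|u(R\theta)|^p&\le\Big(\int_R^\infty s^{-m-1}ds\Big)^{p-1}\int_R^\infty|\nabla u(s\theta)|^ps^{n-1}ds\\
&=\frac{R^{p-n}}{m^{p-1}}\int_R^\infty|\nabla u(s\theta)|^ps^{n-1}ds\,.
\end{align*}
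Multiplying by $R^{n-1}$ and integrating in $\theta$ proves \eqref{Lem2Eq1}.

Next, set $\varphi(x):=u(x)$ for $|x|\ge R$, and $\varphi(x):=u(R^2x/|x|^2)$ for $0<|x|<R$. This function vanishes near the origin, is Lipschitz, and has compact support. The change of variables $y=R^2x/|x|^2$ gives
$$\int_{B_R}|\nabla\varphi|^p\,dx=\int_{|y|>R}\Big(\frac R{|y|}\Big)^{2(n-p)}|\nabla u|^p\,dy\le E(R)\,.$$
Hence \eqref{Lem2Eq2} follows from \eqref{Eq4} applied to $\varphi$.
\end{proof}

We come to the main step of the proof.

\begin{lemma}\label{Lem3}
Let $u$ be a solution of \eqref{Eq1} and $A:=\frac{p}{p-1}\Lambda K_1$. If $r>0$ is such that $2AE(r)^\gamma\le1$, then
\begin{equation}\label{Lem3Eq1}
E(R)\le2^{1/\gamma}E(r)\Big(\frac rR\Big)^m\quad\text{for all }R\ge r.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
Since $u\in C^1(\R^n)$, the function $E$ is of class $C^1$, with $E'(R)=-\int_{\partial B_R}|\nabla u|^p\,d\sigma$. Testing \eqref{Eq1} with $u\min\big(1,(|x|-R)_+/h\big)$ and letting $h\to0^+$, we obtain
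\begin{equation}\label{Lem3Eq2}
E(R)=-\int_{\partial B_R}u\,|\nabla u|^{p-2}\nabla u\cdot\frac x{|x|}\,d\sigma+\int_{|x|>R}f(x,u)\,u\,dx\,.
\end{equation}
By Young's inequality,
$$|u|\,|\nabla u|^{p-1}\le\frac1p\Big(\frac mR\Big)^{p-1}|u|^p+\frac{p-1}{p}\cdot\frac Rm\,|\nabla u|^p.$$
We insert this in \eqref{Lem3Eq2} and use \eqref{Eq2} and Lemma~\ref{Lem2}. The result is
$$E(R)\le\frac1p\,E(R)-\frac{p-1}{p}\cdot\frac Rm\,E'(R)+\Lambda K_1E(R)^{1+\gamma},$$
which is \eqref{Eq3}.

To integrate \eqref{Eq3}, fix $R\ge r$. We may assume that $E(R)>0$, so that $E>0$ on $[r,R]$. On this interval, \eqref{Eq3} says that $F:=E^{-\gamma}-A$ satisfies $sF'(s)\ge\gamma mF(s)$, that is, $s^{-\gamma m}F(s)$ is nondecreasing. Our choice of $r$ gives $F(r)\ge\frac12E(r)^{-\gamma}$, and therefore
$$E(R)^{-\gamma}\ge F(R)\ge\Big(\frac Rr\Big)^{\gamma m}F(r)\ge\frac12\Big(\frac Rr\Big)^{\gamma m}E(r)^{-\gamma}.$$
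This proves \eqref{Lem3Eq1}.
\end{proof}

\section{Proof of Theorem~\ref{Th}}\label{Sec4}

The upper bounds are now a direct consequence of Lemmas~\ref{Lem1}--\ref{Lem3}.

\begin{proof}[Proof of \eqref{ThEq1}]
Since $E(r)\to0$ as $r\to\infty$, we can fix $r>0$ such that
\begin{equation}\label{ThEq3}
2AE(r)^\gamma\le1\quad\text{and}\quad K_1E(r)^{1+\gamma}\le\varepsilon_0^{p^*}.
\end{equation}
Let $|x|\ge2r$ and $\rho:=|x|/2$. The ball $B(x,\rho)$ does not meet $B_\rho$, so \eqref{Lem2Eq2} and \eqref{ThEq3} give
$$\|u\|_{L^{p^*}(B(x,\rho))}\le K_1^{1/p^*}E(\rho)^{1/p}\le\varepsilon_0\,.$$
We apply Lemma~\ref{Lem1} and then Lemma~\ref{Lem3}. Since $\frac{n-p}{p}+\frac mp=m$, we get
\begin{equation}\label{ThEq4}
|u(x)|+|x|\,|\nabla u(x)|\le C\rho^{-\frac{n-p}{p}}E(\rho)^{1/p}\le C'\big(r^mE(r)\big)^{1/p}|x|^{-m},
\end{equation}
where $C$ and $C'$ depend only on $n$, $p$ and $\Lambda$. As $m+1=(n-1)/(p-1)$, this is \eqref{ThEq1} for $|x|\ge2r$. In $B_{2r}$, both $u$ and $\nabla u$ are bounded because $u\in C^1(\R^n)$.
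\end{proof}

\begin{remark}\label{Rem1}
By \eqref{ThEq3} and \eqref{ThEq4}, the solution enters $C_0$ only through a radius $r$ satisfying \eqref{ThEq3} and an upper bound for $\|u\|_{W^{1,\infty}(B_{2r})}$.
\end{remark}

For the lower bound, we compare $u$ with the fundamental solution shifted in the radial variable.

\begin{lemma}\label{Lem4}
Define $\delta_0>0$ by $2\Lambda\delta_0^{p^*-p}=(n-1)m^{p-1}$. Let $u\ge0$ be a solution of \eqref{Eq1} and $\delta:=\min(\delta_0,\inf_{B_2}u)$. Then
\begin{equation}\label{Lem4Eq1}
u(x)\ge\delta\,(1+|x|^m)^{-1}\quad\text{for all }x\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem4}]
We may assume that $\delta>0$. It suffices to show that $u\ge w$ in $\{|x|\ge2\}$, where $w(x):=\delta(|x|-1)^{-m}$. Writing $s=|x|$, we have $|\nabla w|^{p-2}\nabla w=-(m\delta)^{p-1}(s-1)^{1-n}x/s$, and hence
$$\Delta_pw=\frac{(n-1)(m\delta)^{p-1}}{s\,(s-1)^n}\,.$$
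For $s\ge2$, we have $s\le2(s-1)^{p/(p-1)}$. Since $n+\frac p{p-1}=m(p^*-1)$ and $\delta\le\delta_0$, we deduce that
\begin{equation}\label{Lem4Eq2}
\Delta_pw\ge\frac{(n-1)m^{p-1}}{2\delta^{p^*-p}}\,w^{p^*-1}\ge\Lambda w^{p^*-1}\quad\text{in }\{|x|\ge2\}.
\end{equation}

For $h>0$, let $\varphi:=(w-u-h)_+$ in $\{|x|\ge2\}$, extended by zero to $B_2$. We have $w=\delta\le u$ on $\partial B_2$, while $u\ge0$ and $w\to0$ at infinity. Thus $\varphi$ is a Lipschitz function with compact support in $\{|x|>2\}$. Testing \eqref{Lem4Eq2} and \eqref{Eq1} with $\varphi$ and subtracting, we obtain
\begin{multline*}
\int_{\{\varphi>0\}}\big(|\nabla w|^{p-2}\nabla w-|\nabla u|^{p-2}\nabla u\big)\cdot(\nabla w-\nabla u)\,dx\\
\le\Lambda\int_{\{\varphi>0\}}\big(u^{p^*-1}-w^{p^*-1}\big)\varphi\,dx\le0\,.
\end{multline*}
The map $\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, so $\nabla\varphi=0$ a.e., and therefore $\varphi\equiv0$. Letting $h\to0$ gives $u\ge w$.
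\end{proof}

\begin{proof}[Proof of \eqref{ThEq2}]
Since $u$ is continuous, nonnegative and nontrivial, it is positive on the closure of some ball $B(x_0,2\rho)$. Let $v$ be given by \eqref{Eq5} with $t=1$. Then $\inf_{B_2}v>0$, and Lemma~\ref{Lem4} applied to $v$ shows that $v>0$ in $\R^n$. Hence $u>0$ in $\R^n$, and in particular $\inf_{B_2}u>0$. Lemma~\ref{Lem4} applied to $u$ itself now gives \eqref{ThEq2}.
\end{proof}

\begin{remark}\label{Rem2}
The constant in \eqref{ThEq2} is explicit: $C_1=\min(\delta_0,\inf_{B_2}u)$. The proof of \eqref{ThEq2} does not use \eqref{ThEq1}.
\end{remark}

\end{document}
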